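# Five versus six terminals: short proofs for contraction-based flow sparsifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Tan proved that every 5-terminal network has a contraction-based flow sparsifier of quality $1+\varepsilon$ and size $2^{\mathrm{poly}(1/\varepsilon)}$, while for 6 terminals no bounded size achieves quality below $1+10^{-18}$. We give short, self-contained proofs of stronger forms of both statements. For six terminals we obtain the constant $1.001$ from one finite-difference identity and a binary search. For five terminals we obtain exact sparsifiers of constant size. The only outside tools are textbook facts about linear programming.

## 1. Introduction

A *network* $G$ is an undirected graph $(V,E)$ with capacities $c\ge 0$ and terminals $T\subseteq V$. A *demand* $D$ assigns a nonnegative number to each pair of terminals. Let $\mathcal P(G)$ be the set of demands that can be routed fractionally within the capacities.

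A *contraction* $H$ of $G$ is obtained by partitioning $V$ into classes, with distinct terminals in distinct classes, and merging each class into one vertex. Parallel edges are kept and loops are deleted. Always $\mathcal P(G)\subseteq\mathcal P(H)$. The contraction has *quality* $\kappa$ if $\mathcal P(H)\subseteq\kappa\,\mathcal P(G)$. This is equivalent to the definition by congestion in [3].

### Previous results

Andoni, Gupta and Krauthgamer [1] asked for sparsifiers of quality $1+\varepsilon$ whose size depends only on $|T|$ and $\varepsilon$. Krauthgamer and Mosenzon [10] showed that exact sparsifiers, whether or not they are contractions, need unbounded size for six terminals. They left five terminals open.

Chen and Tan [3] proved the following dichotomy.

* For every $N$, some 6-terminal network has no contraction on at most $N$ vertices with quality below $1+10^{-18}$. Their network has size exponential in $N$.
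* Every 5-terminal network has a contraction of quality $1+\varepsilon$ on $2^{\mathrm{poly}(1/\varepsilon)}$ vertices.

The later lower bounds of Chen, Tan and Yang [4] concern large numbers of terminals. I know of no other proof of the 6-terminal statement.

### Results

**Theorem A.** For every $N$ there is a 6-terminal network on $O(N^6)$ vertices such that every contraction of it on at most $N$ vertices has quality at least $978/977>1.001$.

**Theorem B.** Every 5-terminal network has a contraction of quality $1$ on at most $2^{15}5^{10}$ vertices.

These imply both halves of the dichotomy at full strength.

### What is new and what is borrowed

The main contribution is the proof of Theorem A. From [3] it keeps three ideas: a three-dimensional grid with four edge directions, a loss attached to each edge, and second differences along lines. The exact rigidity of such grids in $\ell_\infty^3$ appears earlier in work of Karzanov [9] and Hirai [6].

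The proof in [3] also needs tight spans and projections onto them, a reduction to a planar problem, a long case analysis over scales, and a stability argument for the terminal metric. None of these is needed here. We work with three distance functions from the dual of a single maximum flow problem. Identity (5) replaces the geometry, and Lemma 1 replaces the case analysis.

For Theorem B, the key observation is that exact sparsifiers follow from a theorem of Karzanov [7, 8]: with five terminals, routability is decided by cuts and $K_{2,3}$-metrics. I have not seen this consequence recorded. We prove the required form of his theorem from scratch, so that no work is hidden in a citation. The proof avoids the classification of five-point tight spans and the discretization theorem of [1], on which [3] relies.

The strategy of rounding while preserving shortest paths comes from the literature on packing metrics [8, 11]. Lemma 2 is essentially the description of split-prime five-point metrics by Bandelt and Dress [2]. Contracting a common refinement of optimal partitions is the method of Hagerup et al. [5].

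### Standard facts

For edge lengths $\ell\ge0$ on a connected network, write $c\cdot\ell=\sum_e c(e)\ell(e)$, and let $d_\ell$ be the shortest-path distance. We use the following facts (see [12]).

* **(F1)** The maximum total flow $\lambda$ that can be routed simultaneously between given pairs $(s_i,t_i)$ equals $\min\{c\cdot\ell: \ell\ge0,\ d_\ell(s_i,t_i)\ge1\text{ for all }i\}$.
* **(F2)** A demand $D$ is not routable if and only if $c\cdot\ell<\sum_{st}D(st)\,d_\ell(s,t)$ for some $\ell\ge0$.
* **(F3)** (Assignment duality.) Given weights $d(s,t)$ for $s\ne t$ in a finite set of size at least two, there are a fixed-point-free permutation $\pi$ and reals $y_t,y'_t$ such that $y_s+y'_t\ge d(s,t)$ for $s\neq t$ and $\sum_t(y_t+y'_t)=\sum_t d(t,\pi t)$.
* **(F4)** A pointed polyhedral cone is generated by its extreme rays. If a point of the cone satisfies with equality every constraint that is tight on an extreme ray, then it lies on that ray.

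## 2. Six terminals

The network is a cube crossed by three commodities. In a cheap dual solution, a certain sum of distance functions must be nearly affine along lines. After contraction this sum takes few values, so it can be nearly affine only if it is nearly constant. Extra edges to the terminals make that alternative expensive too.

### 2.1 A function with few values is far from affine

Let $m=2^K$. The *dyadic intervals* are $[0,m]$ and the intervals obtained from it by repeated halving, down to length $1$.

**Lemma 1.** Let $g:\{0,\dots,m\}\to\mathbb R$ take at most $N$ values. For each dyadic interval $I=[t-h,t+h]$ with $h\ge1$, put $\delta(I)=|g(t-h)-2g(t)+g(t+h)|$. Then
$$\sum_I\delta(I)\ \ge\ |g(m)-g(0)|\,\ln(m/N).$$

*Proof.* The claim is trivial if $g(m)=g(0)$, so normalize to $g(0)=0$ and $g(m)=1$. For $I=[a,b]$ write $r(I)=g(b)-g(a)$.

Choose $\theta\in(0,1)$ uniformly at random. Almost surely it is not a value of $g$. Binary search then gives nested dyadic intervals $[0,m]=I_0\supset\dots\supset I_K$, each of the form $[a,b]$ with $g(a)<\theta<g(b)$.

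Each half $J$ of an interval $I$ satisfies $2r(J)=r(I)\pm\delta(I)$. Since $\ln(1+z)\le z$,
$$\ln\big(m\,r(I_K)\big)=\sum_{j<K}\ln\frac{2r(I_{j+1})}{r(I_j)}\ \le\ \sum_{j<K}\frac{\delta(I_j)}{r(I_j)}.$$

Take expectations. Only intervals with $r(I)>0$ can be visited, each with probability at most $r(I)$. So the right side has expectation at most $\sum_I\delta(I)$.

The values of $g$ cut $(0,1)$ into at most $N$ gaps, of lengths $p_1,p_2,\dots$, and $r(I_K)$ is at least the length of the gap containing $\theta$. So the left side has expectation at least $\ln m+\sum_k p_k\ln p_k\ge\ln m-\ln N$. ∎

### 2.2 The network

Let $n\ge 1$ be the least power of two with $2n\ge N^2$, and write $2n=2^K$. The vertices of $G$ are the points of the cube $Q=\{-3n,\dots,3n\}^3$ and six terminals $s_i,t_i$ for $i=1,2,3$. Put
$$u_0=(1,1,1),\quad u_1=(1,-1,-1),\quad u_2=(-1,1,-1),\quad u_3=(-1,-1,1).$$
These vectors sum to zero, and up to sign they are all the vectors in $\{\pm1\}^3$.

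For integers $-n<a,b\le n$, call the segment
$$\{(0,a,b)+tu_0:\ t=-n,\dots,n\}$$
a *probe*. There are $4n^2$ probes, and they are pairwise disjoint. We write $z^-$ and $z^+$ for the first and last point of a probe.

There are three kinds of edges.

* **Grid edges.** Join $x,x+v\in Q$ with capacity $3$ whenever $v\in\{\pm1\}^3$.
* **Face edges.** Join $x\in Q$ to $s_i$ if $x_i=-3n$, and to $t_i$ if $x_i=3n$. The capacity is the number of grid edges at $x$.
* **Probe edges.** For each probe and each $i\in\{1,2\}$, add the edges $s_iz^-$ and $z^+t_i$ with capacity $1/3$.

Let $F_i$ send one unit along every grid edge in the direction of increasing $x_i$, and saturate the face edges leaving $s_i$ and entering $t_i$. This is an $s_i$–$t_i$ flow. Indeed, at a point with $|x_i|<3n$, changing the sign of $v_i$ matches the incoming grid edges with the outgoing ones.

The value of $F_i$ is the number of grid edges between two consecutive layers of $Q$, which is
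$$M=(12n)^2.$$
Together, $F_1,F_2,F_3$ exactly saturate the grid and face edges.

Let $\lambda(\cdot)$ denote the maximum total flow between the three pairs $(s_i,t_i)$. For every contraction $H$ on at most $N$ vertices, we will show that
$$\lambda(G)\le 3M+\tfrac59\cdot4n^2,\qquad \lambda(H)\ge 3M+\tfrac23\cdot4n^2.\tag{1}$$
Quality $\kappa$ implies $\lambda(H)\le\kappa\lambda(G)$. So (1) gives Theorem A:
$$\kappa\ \ge\ \frac{432+8/3}{432+20/9}=\frac{978}{977}.$$

### 2.3 The bound on $\lambda(G)$

Place $s_i$ at $-6ne_i$ and $t_i$ at $6ne_i$, where $e_i$ is the $i$th unit vector. Give each edge $xy$ the length $\|x-y\|_\infty/(12n)$. By the triangle inequality, these lengths are feasible in (F1). For $x\in Q$ we have
$$\|x-s_i\|_\infty=6n+x_i,\qquad \|x-t_i\|_\infty=6n-x_i.$$

Thus every edge used by $F_i$ has length equal to the increase of $x_i/(12n)$ along it. Every flow path of $F_i$ therefore has length $1$, and the grid and face edges cost $3M$ in total.

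Since $z_i^+-z_i^-=2n$, the edges $s_iz^-$ and $z^+t_i$ have total length $5/6$. The four probe edges of a probe therefore cost $2\cdot\frac13\cdot\frac56=\frac59$. This proves the first bound in (1).

### 2.4 The bound on $\lambda(H)$

Take optimal lengths $\ell$ for $H$ in (F1). Regard them as lengths on $G$ by giving length $0$ to edges inside a class. Let $f_i(x)$ be the distance in $H$ from $s_i$ to the class of $x$. Then
$$\lambda(H)=c\cdot\ell,\qquad f_i(t_i)-f_i(s_i)\ge1,\qquad |f_i(x)-f_i(y)|\le\ell(xy)\quad\text{for all }xy\in E.\tag{2}$$
The function $g=f_1+f_2$ is constant on classes, so it takes at most $N$ values.

**Step 1: slack.** For a grid edge $e=\{x,x+v\}$, define
$$\sigma_i(e)=\ell(e)-v_i\big(f_i(x+v)-f_i(x)\big)\ \ge 0.$$
This is the length of $e$ minus the increase of $f_i$ in the direction of $F_i$. Put $\sigma=\sigma_1+\sigma_2+\sigma_3$ and $S=\sum_e\sigma(e)$, summing over the grid edges.

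By flow conservation, the increases of $f_i$ along all edges, weighted by $F_i$, sum to $M(f_i(t_i)-f_i(s_i))\ge M$. Summing over $i$ gives
$$\sum_{e\text{ a grid or face edge}}c(e)\ell(e)\ \ge\ 3M+S.\tag{3}$$

Along $e=\{x,x+v\}$, the function $v_if_i-v_jf_j$ changes by $\sigma_j(e)-\sigma_i(e)$. So if we set
$$g_0=f_1-f_3,\qquad g_1=g_2=g,\qquad g_3=f_2+f_3,$$
then for $k=0,1,2,3$,
$$|g_k(x+u_k)-g_k(x)|\le\sigma(e)\quad\text{for every grid edge }e=\{x,x+u_k\}.\tag{4}$$
Note also that $g=g_0+g_3$.

**Step 2: at each scale, the second differences sum to at most $S$.** Identify each probe with $\{0,\dots,2n\}$, and fix $h\in\{1,2,4,\dots,n\}$. Let $X_h\subseteq Q$ be the set of midpoints of the dyadic intervals of length $2h$ on all the probes. The first coordinates of the points of $X_h$ are all congruent modulo $2h$.

Write $\Delta_k\psi(x)=\psi(x+hu_k)-\psi(x)$. These operators commute. For $x\in X_h$, put $x'=x+hu_1$ and $x''=x'+hu_2$, so that $x''+hu_3=x-hu_0$. Telescoping along these three steps gives
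$$\begin{aligned}
2g(x)-g(x-hu_0)-g(x+hu_0)
&=\Delta_0g(x-hu_0)-\Delta_0g(x)\\
&=\Delta_1\Delta_0g(x)+\Delta_2\Delta_0g(x')+\Delta_3\Delta_0g(x'')\\
&=\Delta_0(\Delta_1g_1)(x)+\Delta_0(\Delta_2g_2)(x')\\
&\qquad+\Delta_0(\Delta_3g_3)(x'')+\Delta_3(\Delta_0g_0)(x'').
\end{aligned}\tag{5}$$
Every point used here is within $\ell_\infty$-distance $2h$ of $x$. Since $\|x\|_\infty\le2n-h$ and $h\le n$, all these points lie in $Q$.

In the last expression, the term containing $g_k$ is the difference between the increments of $g_k$ along two straight paths, each made of $h$ grid edges in direction $u_k$. By (4), the absolute value of (5) is at most the sum of $\sigma$ over these eight paths.

As $x$ ranges over $X_h$, all the paths are edge-disjoint. To see this, fix $k$. The starting points of the paths in direction $u_k$ form two translates of $X_h$, offset by $\pm h$ in the first coordinate. So the starting points are distinct, and their first coordinates are congruent modulo $h$. Two starting points on the same line are therefore at least $h$ steps apart. Hence
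$$\sum_{x\in X_h}|g(x-hu_0)-2g(x)+g(x+hu_0)|\ \le\ S.\tag{6}$$

**Step 3: few values.** Sum (6) over the $K$ values of $h$, and apply Lemma 1 to $g$ on each probe. Since $\ln(2n/N)\ge\frac12\ln(2n)>K/3$, dividing by $K$ gives
$$S\ \ge\ \frac13\sum_{\text{probes}}\big(g(z^+)-g(z^-)\big).$$
Substitute this in (3) and add the cost of the probe edges:
$$\lambda(H)\ \ge\ 3M+\frac13\sum_{\text{probes}}\ \sum_{i=1}^2\Big[\ell(s_iz^-)+f_i(z^+)-f_i(z^-)+\ell(z^+t_i)\Big].$$
By (2), each bracket is at least $f_i(t_i)-f_i(s_i)\ge1$. This proves the second bound in (1), and hence Theorem A. ∎

## 3. Five terminals

Throughout this section $|T|=5$. A *semimetric* is a metric in which distinct points may have distance zero. We regard the graphs $K_2$ and $K_{2,3}$ as metric spaces under their graph distance $\rho$.

### 3.1 Recognizing $K_{2,3}$

**Lemma 2.** Let $d$ be a semimetric on $T$. Suppose that for all $a,b\in T$, possibly equal, there are distinct $x,y\in T\setminus\{a,b\}$ with
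$$d(a,b)+d(x,y)\ \ge\ \max\{d(a,x)+d(b,y),\ d(a,y)+d(b,x)\}.\tag{7}$$
Then $d$ is a nonnegative multiple of the metric of a $K_{2,3}$ with vertex set $T$.

*Proof.* Apply (F3), and put $w_t=(y_t+y'_t)/2$ and $r(s,t)=w_s+w_t-d(s,t)$ for $s\ne t$. Then $r$ is symmetric and nonnegative, and $\sum_t r(t,\pi t)=0$. So $r(t,\pi t)=0$ for all $t$. For $a\ne b$, inequality (7) gives
$$r(a,b)\ \le\ \min\{r(a,x)+r(b,y),\ r(a,y)+r(b,x)\}.\tag{8}$$

The permutation $\pi$ is either a 5-cycle or the product of a 2-cycle and a 3-cycle. Suppose it is $(1\,2\,3\,4\,5)$. Whichever pair $\{x,y\}\subset\{2,4,5\}$ is assigned to $\{1,3\}$, the two pairs can be matched along edges of the cycle. So (8) gives $r(1,3)=0$, and by symmetry $r\equiv0$. In either case, then, we can write $T=\{p,q\}\cup X$ with $|X|=3$, where $r$ vanishes on the pair $pq$ and on all pairs in $X$.

Write $X=\{x,y,z\}$ and apply (8) to the pair $\{p,x\}$. If the pair assigned to it contains $q$, then $r(p,x)=0$. Otherwise that pair is $\{y,z\}$, and $r(p,x)\le\min\{r(p,y),r(p,z)\}$. Thus every $x\in X$ minimizes $r(p,\cdot)$ on $X$, so $r(p,\cdot)$ is a constant $\beta\ge0$ on $X$. Likewise $r(q,\cdot)$ is a constant $\gamma\ge0$ on $X$.

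Lower $w_p$ by $\beta$ and $w_q$ by $\gamma$, and put $\alpha=(\beta+\gamma)/2$. Now $d(s,t)=w_s+w_t$ for all $s\ne t$, except that $d(p,q)=w_p+w_q+2\alpha$.

Finally, fix $t\in T$ and consider the minimum of $d(t,s)+d(t,s')-d(s,s')$ over distinct $s,s'\in T\setminus\{t\}$. It is zero, by the triangle inequality and (7) with $a=b=t$. By our formula for $d$, it equals $2w_t$ for $t\in\{p,q\}$ and $2w_t-2\alpha$ for $t\in X$. So $w_p=w_q=0$ and $w_t=\alpha$ on $X$. Hence $d$ is $\alpha$ times the metric of the $K_{2,3}$ with sides $\{p,q\}$ and $X$. ∎

### 3.2 Rounding while preserving geodesics

A *geodesic* in a semimetric $d$ is a sequence $v_0,\dots,v_k$, with repetitions allowed, such that $\sum_jd(v_{j-1},v_j)=d(v_0,v_k)$.

A *pattern* is a nonconstant map $T\to K_2$ or a bijection $T\to K_{2,3}$. Up to automorphisms of the target, there are $15$ patterns of the first kind and $10$ of the second.

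**Lemma 3.** Let $d$ be a semimetric on $V\supseteq T$ that is not identically zero on $T$. Then some pattern extends to a map $\varphi$ on $V$ such that

1. $\varphi(u)=\varphi(v)$ whenever $d(u,v)=0$, and
2. $\varphi$ sends every geodesic between two terminals to a geodesic.

*Proof.* Let $I(a,b)=\{v\in V: d(a,v)+d(v,b)=d(a,b)\}$. We use the following observation.

$(*)$ *On a geodesic starting at $a$, the points of $I(a,b)$ form an initial segment.*

Indeed, if $u$ precedes $v\in I(a,b)$, then $d(a,u)+d(u,b)\le d(a,u)+d(u,v)+d(v,b)=d(a,b)$.

In both cases below, $\varphi(v)$ depends only on the distances from $v$ to the terminals. This gives property 1.

**Case 1: there are $a,b\in T$, possibly equal, such that $I(a,b)\cap I(x,y)=\emptyset$ for all distinct $x,y\in T\setminus\{a,b\}$.**

Let $\varphi:V\to K_2$ be the indicator of $I(a,b)$. The only terminals in $I(a,b)$ are $a$ and $b$. A geodesic with both ends in $\{a,b\}$ stays inside $I(a,b)$. One with both ends in $T\setminus\{a,b\}$ stays outside. Any other geodesic between terminals changes sides exactly once, by $(*)$.

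**Case 2: there are no such $a,b$.**

A common point of $I(a,b)$ and $I(x,y)$ gives (7) by the triangle inequality. By Lemma 2, after rescaling, $d$ on $T$ is the metric of a $K_{2,3}$ with sides $\{p,q\}$ and $X$. Put
$$Z=\{v:d(p,v)=0\},\qquad A_x=\{v\in I(p,x):d(x,v)<1\}\quad(x\in X).$$
These four sets are disjoint, and $I(p,x)=Z\cup A_x$. Let $\varphi$ send $Z$ to $p$, each $A_x$ to $x$, and everything else to $q$. Then $\varphi$ is the identity on $T$. We check property 2, ignoring consecutive repetitions in images.

* *Geodesics from $p$ to $q$.* By $(*)$, the three sets $I(p,x)$ meet the geodesic in initial segments. The longest of these contains the other two, and within it the points of $Z$ come first. So the image is $p,q$, or $p,x,q$ for one $x\in X$.
* *Geodesics from $p$ to $x$, or from $x$ to $q$, with $x\in X$.* Appending $q$ or prepending $p$ gives a geodesic of the previous kind. A contiguous part of a geodesic is a geodesic.
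* *Geodesics from $x$ to $y$, where $X=\{x,y,z\}$.* Each point is within distance $1$ of $x$ or $y$, so it is at distance at least $1$ from $z$ and lies outside $A_z$. By $(*)$, the points of $A_x$ form an initial segment and those of $A_y$ form a final segment. If the geodesic meets $Z$, then by $(*)$ it lies in $I(x,p)\cup I(y,p)$, so none of its points is sent to $q$. The image is therefore $x,y$ or $x,p,y$ or $x,q,y$.

All these images are geodesics of $K_{2,3}$. ∎

### 3.3 Proof of Theorem B

Add edges of capacity zero to make $G$ complete. For a map $\varphi$ from $V$ to $K_2$ or $K_{2,3}$, put $\ell_\varphi(uv)=\rho(\varphi(u),\varphi(v))$.

For each of the $25$ patterns, choose an extension $\varphi$ to $V$ that minimizes $c\cdot\ell_\varphi$. Merge two vertices if every chosen map takes the same value on both. The patterns separate the terminals, so this defines a contraction $H$ on at most $2^{15}5^{10}$ vertices.

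Let $D$ be a demand outside $\mathcal P(G)$. We show that $D\notin\mathcal P(H)$. Consider the cone
$$C=\Big\{(\ell,\mu)\in\mathbb R^E\times\mathbb R^{\binom T2}:\ \ell\ge0,\ \ \ell(P)\ge\mu(st)\text{ for all }st\in\tbinom T2\text{ and all simple }s\text{–}t\text{ paths }P\Big\}.$$
It is pointed, since $\pm(\ell,\mu)\in C$ forces $\ell=0$ and then $\mu=0$. By (F2), it contains a point with
$$c\cdot\ell<D\cdot\mu.\tag{9}$$
By (F4), we may take this point on an extreme ray. By (9), some $\mu(st)$ is positive, so $d_\ell$ is not identically zero on $T$.

Apply Lemma 3 to $d_\ell$ to obtain $\varphi$, and let $\mu_\varphi$ be the restriction of $\ell_\varphi$ to pairs of terminals. Then $(\ell_\varphi,\mu_\varphi)$ is a nonzero point of $C$. It satisfies with equality every constraint that is tight at $(\ell,\mu)$:

* If $\ell(e)=0$, then $\ell_\varphi(e)=0$ by property 1.
* If $\ell(P)=\mu(st)$, then $P$ is a shortest $s$–$t$ path. So it is a geodesic of $d_\ell$, and $\ell_\varphi(P)=\mu_\varphi(st)$ by property 2.

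By (F4), $(\ell_\varphi,\mu_\varphi)$ is a positive multiple of $(\ell,\mu)$, so it also satisfies (9). (This is Karzanov's criterion.)

Now replace $\varphi$ by the chosen extension of its pattern. This leaves $\mu_\varphi$ unchanged and does not increase $c\cdot\ell_\varphi$, so (9) still holds. The new map is constant on the classes of $H$. It therefore defines lengths on $H$ of cost $c\cdot\ell_\varphi$, under which the terminal distances are at least $\mu_\varphi$. By (F2), $D\notin\mathcal P(H)$.

Hence $\mathcal P(H)=\mathcal P(G)$. ∎
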